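\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Id{\operatorname{Id}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Ad{\operatorname{Ad}}
\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\th{\theta}
\def\dt{\delta}
\def\la{\lambda}
\def\ga{\gamma}
\def\dbar{\bar\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[The Liv\v{s}ic problem over integrable systems]
{The noncommutative Liv\v{s}ic problem over integrable systems}
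\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real-analytic cocycles over the integrable map
$f(\th,I)=(\th+I,I)$, $\th\in\TT^d$, $I\in\RR^d$, with values in a
Banach algebra and with trivial periodic data. De la Llave and
Saprykina proved that an analytic family of such cocycles through the
identity consists of coboundaries for small values of the parameter.
They left open the case of a single cocycle.

We show that for $d=1$ every such cocycle is an analytic coboundary,
with no smallness assumption. For every $d\ge2$ this is false: we give
an explicit $SU(2)$-valued example which is not even a continuous
coboundary. In all dimensions we prove that the conclusion holds for a
single cocycle close to the identity, that it holds on the whole
parameter domain of a family, and that for an arbitrary cocycle it holds
over an open dense set of actions. We also characterize the coboundaries
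by the first derivatives of their periodic data.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $U\subset\RR^d$ be open, let $\M=\TT^d\times U$, and let
$f(\th,I)=(\th+I,I)$. By a \emph{cocycle} we mean a real-analytic map
$\eta$ from $\M$ to the invertible elements of a complex unital Banach
algebra $\G$. It is a \emph{coboundary} if the equation
\begin{equation}\label{coboundary}
\eta=\phi\circ f\cdot\phi^{-1}
\end{equation}
has a real-analytic solution $\phi$ on $\M$. We write
\[
\eta^{(n)}=\eta\circ f^{n-1}\cdots\eta\circ f\cdot\eta,
\qquad \eta^{(0)}=\Id .
\]
For a coboundary these products telescope, so the following condition
is necessary.

\begin{definition}
The cocycle $\eta$ satisfies the Periodic Orbit Condition (POC) if
$\eta^{(q)}(\th,I)=\Id$ for all $q\ge1$ and all $(\th,I)\in\M$ with
$qI\in\ZZ^d$.
\end{definition}

De la Llave and Saprykina \cite{LS} considered analytic families
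$\eta_\eps$, $|\eps|<\rho$, such that $\eta_0=\Id$ and every member
satisfies POC. They proved that $\eta_\eps$ is a coboundary for $\eps$
in a smaller disc. (Their unknown is our $\phi^{-1}$.) They pointed out
that for a single cocycle the sufficiency of POC was unknown, with or
without an assumption of proximity to the identity.

We answer both questions. Near the identity POC is sufficient in every
dimension. Without proximity it is sufficient if and only if $d=1$.

\medskip

Results of this type go back to Liv\v{s}ic \cite{Livsic71,Livsic72}.
When the base is \emph{hyperbolic}, noncommutative cocycles close to the
identity are treated in \cite{NiticaT95,LlaveW10}, and Kalinin
\cite{Kalinin11} showed that POC suffices for all H\"older matrix
cocycles. See \cite{KalininS26} for recent work on periodic data in that
setting. Thus the analogue of Kalinin's theorem holds over the
two-dimensional annulus, even for Banach algebras, and fails in higher
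dimension, even for a compact group.

When the base is \emph{integrable}, the commutative equation was solved
with tame estimates in \cite{Llave96}. To our knowledge, \cite{LS} is
the strongest earlier result on the noncommutative equation.

There are related results in two other areas. For \emph{$q$-difference
equations} with rational coefficients, Di Vizio \cite{DiVizio02} and Di
Vizio and Hardouin \cite{DiVizioH12} proved analogues of Grothendieck's
conjecture on $p$-curvatures. The hypothesis there is an algebraic
version of POC, and our theorem for $d=1$ can be viewed as an analytic
counterpart. In \emph{integral geometry}, a connection is called
transparent if its holonomy along every closed geodesic is trivial.
Paternain \cite{Paternain09,Paternain11} constructed transparent
$SU(2)$-connections on negatively curved surfaces from meromorphic
functions. Our counterexample uses the same ansatz on a flat torus. The
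additional observation is that the resulting discrete cocycle stays
analytic at zero velocity.

\subsection{Notations and the main theorems}

We use Euclidean norms and write $e(x)=e^{2\pi ix}$ and
$\<x,y\>=\sum_jx_jy_j$. The Fourier coefficients of a function $\beta$
with respect to $\th$ are denoted by $\hat\beta_k(I)$. For
$I_0\in\RR^d$ we put
\[
\M(I_0,r)=\{(\th,I)\in\CC^d/\ZZ^d\times\CC^d:\
|\Im\th|<r,\ |I-I_0|<r\}.
\]
An action $I_0\in U$ is \emph{regular} for $\eta$ if \eqref{coboundary}
has an analytic solution near $\TT^d\times\{I_0\}$. A conjugacy
$\eta\mapsto(\psi\circ f)^{-1}\eta\,\psi$ with $\psi$ analytic preserves
both POC and regularity.

A continuous function invariant under some $f^q$, $q\ge1$, depends only
on $I$, because the translation by $qI$ is minimal for a dense set of
$I$. Hence two continuous solutions of \eqref{coboundary} differ by a
right factor depending only on $I$, and the \emph{normalized} solution,
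with $\phi(0,I)=\Id$, is unique. Local normalized solutions therefore
fit together. In particular, $\eta$ is a coboundary if and only if every
action is regular.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] Let $d=1$. A cocycle is a coboundary if and only if it
satisfies POC.
\item[(b)] For every $d\ge2$ there is a real-analytic cocycle
$\eta:\TT^d\times\RR^d\to SU(2)$ which satisfies POC and for which
\eqref{coboundary} has no continuous solution in any neighborhood of
$\TT^d\times\{0\}$.
\end{itemize}
\end{theorem}

The remaining theorems hold for every $d$. The first one removes the
family from the result of \cite{LS}.

\begin{theorem}\label{local}
There is $\tau=\tau(d)$ with the following property. Let
$I_0\in\RR^d$ and $0<r\le1/4$. Suppose that $\eta$ is holomorphic on
$\M(I_0,r)$, satisfies POC on the real part of this domain, and
\[
\sup_{\M(I_0,r)}\|\eta-\Id\|\le r^\tau .
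\]
Then \eqref{coboundary} has a solution which is holomorphic on
$\M(I_0,r/8)$.
\end{theorem}

Next we identify the obstruction behind Theorem~\ref{main}(b). Suppose
that $\eta$ satisfies POC. To a rational action $I=p/q\in U$, where
$p\in\ZZ^d$, we attach the \emph{connection} $B^I=(B^I_1,\dots,B^I_d)$,
\begin{equation}\label{connection}
B^I_j(\th)=\frac1q\,\frac{\partial\eta^{(q)}}{\partial I_j}(\th,I).
\end{equation}
By the Leibniz rule it does not depend on the choice of $q$. A
connection $B$ is \emph{flat} if
\[
\partial_{\th_i}B_j-\partial_{\th_j}B_i=B_iB_j-B_jB_i
\qquad\text{for all } i,j.
\]
For $d=1$ this condition is empty. If $I$ is regular, differentiating
$\eta^{(q)}=\phi\circ f^q\cdot\phi^{-1}$ gives
\begin{equation}\label{Bphi}
B^I_j(\th)=\partial_{\th_j}\phi(\th,I)\cdot\phi(\th,I)^{-1}.
\end{equation}

\begin{theorem}\label{structure}
Let $\eta$ be a cocycle satisfying POC.
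\begin{itemize}
\item[(a)] A rational action $I$ is regular if and only if $B^I$ is
flat, and if and only if \eqref{coboundary} has a continuous solution
near $\TT^d\times\{I\}$.
\item[(b)] The regular actions form an open dense subset of $U$.
\item[(c)] The cocycle is a coboundary if and only if the connections
$B^I$ are all flat and are locally bounded. The latter means that every
point of $U$ has a neighborhood $V$ such that the $B^I$,
$I\in V\cap\QQ^d$, are uniformly bounded on some strip $|\Im\th|<r$.
\end{itemize}
\end{theorem}

Finally, for families there is no loss in the parameter domain.

\begin{theorem}\label{families}
Let $\E\subset\CC$ be open and connected. Let $\eta_\eps$, $\eps\in\E$,
be cocycles satisfying POC such that $\eta_\eps(\th,I)$ is holomorphic
in a complex neighborhood of $\E\times\M$. Then the set of regular
actions does not depend on $\eps$, and over this set the normalized
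solution is jointly analytic in $(\eps,\th,I)$ for all $\eps\in\E$. In
particular, if one member of the family is a coboundary, then all of
them are.
\end{theorem}

\subsection{Comments on the proofs}

In \cite{LS} the family serves to linearize POC exactly, by comparing
powers of $\eps$. For a single cocycle the linearized condition holds
only approximately, and only at real points. Passing from real to
complex estimates in the usual way would cost a fixed fraction of the
domain at each step of a Newton scheme. To prove Theorem~\ref{local} we
instead measure the error with a weight that degenerates at the boundary
of the domain, and we solve the linearized equation up to a remainder
with the help of a $\bar\partial$-estimate
(Sections~\ref{sec:commutative} and~\ref{sec:local}).

The other positive results use Theorem~\ref{local}. For
Theorem~\ref{structure} we rescale the actions near a periodic torus
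(Section~\ref{sec:structure}). For Theorem~\ref{main}(a) it then remains
to solve \eqref{coboundary} on a single irrational circle. We do this by
interpolating the products $\eta^{(j)}$ along an orbit. POC implies that
the divided differences have no poles in $I$, so they can be estimated
at complex $I$, where the small divisors are harmless
(Section~\ref{sec:main}). For Theorem~\ref{families} we use that
\eqref{connection} makes sense for all $\eps$, and we propagate this
information from the rational actions to all actions
(Section~\ref{sec:families}).

The counterexample, in Section~\ref{sec:example}, can be read
independently of the rest.

\subsection{Various remarks}

\begin{remark}
The normalized solution satisfies $\phi(nI,I)=\eta^{(n)}(0,I)$. So if
$\eta$ takes values in a closed group of invertible elements, such as
$SU(n)$ or $SL(n,\RR)$, then so does $\phi$. This also covers real
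Banach algebras. Abstract Lie groups are discussed in
Section~\ref{sec:Lie}.
\end{remark}

\begin{remark}
The setting of \cite{LS} corresponds to taking for $U$ the real part of
a complex neighborhood of $[-1,1]^d$. As observed there, a solution in
formal power series in $\eps$ forces POC for all $\eps$. By
Theorem~\ref{families}, a family through the identity which has a formal
solution has an analytic solution on its whole parameter disc.
\end{remark}

\begin{remark}
For $d\ge2$ the threshold in Theorem~\ref{local} must tend to zero with
$r$, since our counterexample is $\Id+O(r)$ on $\M(0,r)$. That example
also shows that flatness does not follow from POC. We do not know
whether, for $d\ge2$, local boundedness in Theorem~\ref{structure}(c)
follows from POC and flatness.
\end{remark}

\section{Approximate solutions of commutative cohomology equations}
\label{sec:commutative}

Here we collect four lemmas used to solve $a\circ f-a=\beta$ up to a
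small remainder. In this section and the next, $C$ denotes constants
depending only on $d$, and $L$ is larger than a constant depending only
on $d$.

\subsection{Fourier coefficients on the resonant planes}

The commutative equation can be solved only if $\hat\beta_k$ vanishes
wherever $\<k,I\>\in\ZZ$. This is condition FC of \cite{LS}. POC implies
an approximate version of it.

\begin{lemma}\label{resonant}
Let $0<\mu\le L^{-4}$ and $I_*\in\RR^d$. Suppose that $\beta$ is
analytic and $\|\beta\|\le e^2\mu$ for real $\th$ and complex $I$ with
$|I-I_*|<2/L$, and that $\Id+\beta$ satisfies POC there. If $|k|\le L$
and $\<k,I_*\>\in\ZZ$, then
\[
\|\hat\beta_k(I_*)\|\le CL\mu^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $Q=\lceil\mu^{-1/2}\rceil\ge L^2$. There is a rational point $I'$
with denominator $q\le LQ$ such that $\<k,I'\>=\<k,I_*\>$ and
$|I'-I_*|\le C/Q$. This is clear for $k=0$. Otherwise let $k_1$, say, be
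a largest coordinate of $k$ in absolute value. Round the other
coordinates of $I_*$ to $Q^{-1}\ZZ$, solve for the first one, and take
$q=|k_1|Q$.

Since $q\mu\le2/L$, expanding the product in POC gives
\[
\Big\|\sum_{j=0}^{q-1}\beta(\th+jI',I')\Big\|\le C(q\mu)^2 .
\]
The $k$-th Fourier coefficient of this sum is $q\hat\beta_k(I')$. Hence
$\|\hat\beta_k(I')\|\le Cq\mu^2\le CL\mu^{3/2}$. By the Cauchy estimate,
$\|\hat\beta_k(I_*)-\hat\beta_k(I')\|\le CL\mu/Q\le CL\mu^{3/2}$.
\end{proof}

\subsection{Trigonometric polynomials}

Let $X=(\CC/\ZZ)^{2d}$, with coordinates $(\th,I)$, and put
\[
Y(\th,I)=|\Im(\th,I)|,\qquad e_{k,m}(\th,I)=e(\<k,\th\>+\<m,I\>).
\]

\begin{lemma}\label{polynomial}
Let $g=\sum_{(k,m)\in\Lambda}g_{k,m}e_{k,m}$, where
$\Lambda\subset\ZZ^{2d}$ is finite. Suppose that
$\|\hat g_k(I)\|\le M$ whenever $I$ is real and $\<k,I\>\in\ZZ$. Then
\[
g=b\circ f-b+R_*,
\]
where $b$ and $R_*$ are trigonometric polynomials, $\hat b_0=0$, and
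$R_*$ has frequencies in $\Lambda$ and coefficients of norm at most $M$.
\end{lemma}

\begin{proof}
We have $e_{k,m}\circ f=e_{k,m+k}$. So, modulo terms $b\circ f-b$ with
$\hat b_0=0$, all the coefficients in a class $\{k\}\times(m+\ZZ k)$ can
be moved to one point of that class lying in $\Lambda$. The resulting
coefficient is
\[
\sum_{m'\in m+\ZZ k}g_{k,m'}=\int_{Z_k}\hat g_k(I)\,e(-\<m,I\>)\,dI .
\]
Here $dI$ is the Haar probability measure of the group
$Z_k=\{I\in\TT^d:\<k,I\>\in\ZZ\}$, whose annihilator is $\ZZ k$.
\end{proof}

\begin{lemma}\label{dbar}
Let $0\le\nu\le L$. Let $H:X\to\G$ be smooth and supported in
$\{Y\le1\}$, with $\|\dbar H\|\le Me^{\nu Y}$. Then there is a
trigonometric polynomial $g$, whose frequencies satisfy
$2\pi|(k,m)|\le\nu+C$, such that
\[
\|H-g\|\le CL^{2d}Me^{\nu Y}\qquad\text{on }\{Y\le1\}.
\]
\end{lemma}

\begin{proof}
Assume first that $H$ is scalar. We use H\"ormander's theorem
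\cite[Theorem 4.4.2]{Hormander}: if $\Omega\subset\CC^n$ is
pseudoconvex, $\varphi$ is plurisubharmonic on $\Omega$, and $\omega$ is
a $\dbar$-closed $(0,1)$-form with $\int|\omega|^2e^{-\varphi}<\infty$,
then $\dbar u=\omega$ has a solution with
\[
\int_\Omega|u|^2e^{-\varphi}(1+|z|^2)^{-2}
\le\int_\Omega|\omega|^2e^{-\varphi}.
\]
The solution of minimal norm depends linearly on $\omega$.

Identify $X$ with $(\CC\setminus\{0\})^{2d}$ by applying $e(\cdot)$ to
each coordinate. Take $\omega=\dbar H$ and $\varphi=2\nu Y$, which is
plurisubharmonic because it is a convex function of the imaginary parts.
The Jacobian of the identification and the factor $(1+|z|^2)^{-2}$ lie
between $C^{-1}e^{-CY}$ and $Ce^{CY}$. We obtain a smooth $u$ with
$\dbar u=\dbar H$ and
\[
\int_X|u|^2e^{-(2\nu+C)Y}\le CM^2 .
\]
The function $g=H-u$ is holomorphic on $X$ and equals $-u$ on
$\{Y>1\}$. By Parseval's identity on the tori
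$\Im(\th,I)=\mathrm{const}$, the integral can be finite only if the
frequencies of $g$ lie in the stated range. The Bochner--Martinelli
formula gives the interior estimate
\[
|u(x)|\le C\varrho^{-2d}\|u\|_{L^2(|x'-x|<\varrho)}
+C\varrho\sup_{|x'-x|<\varrho}|\dbar u(x')| .
\]
With $\varrho=1/L$ this is the required bound.

In general, apply the construction to $\ell(H)$ for $\ell\in\G^*$, and
call the result $g_\ell$. A Fourier coefficient of $g_\ell$ can be
computed by integration over $\{1<Y<2\}$, so it is a bounded linear
functional of $\ell(\dbar H)\in L^2(\{Y\le1\})$. It is therefore the
integral of $\ell(\dbar H)$ against a scalar $L^2$ form independent of
$\ell$. Integrating $\dbar H$ against the same forms defines a
$\G$-valued polynomial $g$ with $\ell(g)=g_\ell$. The bound follows by
taking the supremum over $\|\ell\|\le1$.
\end{proof}

\subsection{Estimates for the solutions}

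The next lemma is a pointwise form of the tame estimate in
\cite{Llave96,LS}. As in \cite{LS}, it rests on the maximum principle.

\begin{lemma}\label{division}
Let $a$ be holomorphic on $\CC^d/\ZZ^d\times\CC^d$, with $\hat a_0=0$,
and let $0<\varrho\le1/2$. Then
$\|a(\th,I)\|\le C\varrho^{-d-1}M$, where $M$ is the supremum of
$\|a\circ f-a\|$ over the points $(\th',I')$ with
$|\Im\th'-\Im\th|\le\varrho$ and $|I'-I|\le\varrho$.
\end{lemma}

\begin{proof}
Let $k\ne0$ and $I'=I+\zeta k/|k|^2$ with $|\zeta|\le\varrho$. Shifting
the torus of integration gives
\[
\|\hat a_k(I')\,e(\<k,\th\>)\|\cdot|e(\<k,I\>+\zeta)-1|
\le Me^{-2\pi\varrho|k|}.
\]
On one of the circles $|\zeta|=\varrho/3$ and $|\zeta|=\varrho$, the
distance from $\<k,I\>+\zeta$ to $\ZZ$ is at least $\varrho/3$. There
the second factor is at least $\varrho/C$. By the maximum principle,
$\|\hat a_k(I)e(\<k,\th\>)\|\le C\varrho^{-1}Me^{-2\pi\varrho|k|}$. Now
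sum over $k$.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{sec:local}

\subsection{Domains and weights}

Define
\[
W_0(I)=r^2-\<I-I_0,I-I_0\>,\qquad W=\Re W_0-2rY,
\]
and, for $t\ge0$,
\[
D_t=\{(\th,I)\in\CC^d/\ZZ^d\times\CC^d:\ Y<r,\ W>t\}.
\]
The function $W_0$ is holomorphic, and $W$ does not depend on $\Re\th$.
Writing $I-I_0=x+iy$, we have
\[
W=r^2-|x|^2+|y|^2-2rY\le(r-Y)^2-|x|^2 .
\]
It follows that $W\le r^2$ on $D_0$, that $W=0$ on $\partial D_0$, and
that
\[
\M(I_0,r/8)\subset D_{r^2/2}\subset D_0\subset\M(I_0,r).
\]
Moreover $|\nabla W|\le4r\le1$ almost everywhere in $D_0$. So the ball
of radius $s$ around a point of $D_{t+s}$ lies in $D_t$, and on this
ball $W$ differs by at most $s$ from its value at the center. Since
$r\le1/4$, we may regard $D_0$ as a subset of $X$.

\subsection{Estimates on the iterative step}

\begin{proposition}\label{step}
Put
\[
K=L^{2d+2},\qquad \dt=\frac{\log K}{L},\qquad
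L'=\tfrac32L,\qquad t'=t+5\dt .
\]
Let $\eta$ be holomorphic on $D_t$, satisfy POC on its real part, and
\begin{equation}\label{hypothesis}
\|\eta-\Id\|\le e^{-L(W-t)}\qquad\text{on }D_t .
\end{equation}
Then there is a holomorphic $a:\CC^d/\ZZ^d\times\CC^d\to\G$ such that,
on $D_{t'}$,
\[
\|a\|\le K^{-1},\qquad
\|e^{-a\circ f}\,\eta\,e^{a}-\Id\|\le e^{-L'(W-t')}.
\]
\end{proposition}

\begin{proof}
Let $\beta=\eta-\Id$, $E=e^{L'(W_0-t)}$ and $\nu=2rL'\le L$. The
function $E$ is holomorphic, depends only on $I$, and satisfies
\[
|E|=e^{L'(W-t)}e^{\nu Y}.
\]
Choose a smooth function $0\le\chi\le1$, independent of $\Re\th$, which
equals $1$ on $D_{t+2\dt}$, is supported in $D_{t+\dt}$, and satisfies
$|\nabla\chi|\le C/\dt\le CL$. Put $H=\chi E\beta$.

On the support of $\dbar\chi$ we have $W-t\le2\dt$, so
$\|E\beta\|\le e^{L(W-t)/2}e^{\nu Y}\le Ke^{\nu Y}$ there.
Lemma~\ref{dbar}, with $M=CLK$, gives a trigonometric polynomial $g$
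such that
\[
\|H-g\|\le K^2e^{\nu Y}\qquad\text{on }\{Y\le1\}.
\]
Its frequencies satisfy $2\pi|(k,m)|\le\nu+C$, and in particular
$|k|\le L$.

Let $I$ be real, $|k|\le L$ and $\<k,I\>\in\ZZ$. If $\chi\neq0$ on the
real torus over $I$, then $\mu=e^{-L(W_0(I)-t)}\le K^{-1}\le L^{-4}$.
Since $\dt\ge2/L$, Lemma~\ref{resonant} applies at $I$. As
$E(I)=\mu^{-3/2}$, it gives $\|\hat H_k(I)\|\le CL$. If $\chi=0$ on this
torus, then $\hat H_k(I)=0$. In both cases $\|\hat g_k(I)\|\le2K^2$.

Lemma~\ref{polynomial} now gives $g=b\circ f-b+R_*$, with
$\|R_*\|\le CL^{2d}K^2e^{\nu Y}$ on $\{Y\le1\}$. Put
\[
a=b/E,\qquad R=(R_*+H-g)/E .
\]
On $D_{t+2\dt}$, where $H=E\beta$, we obtain
\[
\beta=a\circ f-a+R,\qquad\|R\|\le K^3e^{-L'(W-t)} .
\]
In particular $\|a\circ f-a\|\le2K^3e^{-L(W-t)}$ there. By
Lemma~\ref{division} with $\varrho=1/L$,
\[
\|a\|,\ \|a\circ f\|\le K^4e^{-L(W-t)}\qquad\text{on }D_{t+3\dt}.
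\]

Since $e^{L(t'-t)}=K^5$, on $D_{t'}$ the norms of $\beta$, $a$ and
$a\circ f$ are at most $K^{-1}e^{-L(W-t')}$, and
$\|R\|\le K^{-1}e^{-L'(W-t')}$. The linear part of
$e^{-a\circ f}(\Id+\beta)e^a-\Id$ is $R$. Therefore
\[
\|e^{-a\circ f}\eta\,e^a-\Id\|
\le K^{-1}e^{-L'(W-t')}+CK^{-2}e^{-2L(W-t')}\le e^{-L'(W-t')}.
\qedhere
\]
\end{proof}

\subsection{Convergence of the iterative procedure}

Let
\begin{gather*}
L_0=\tau r^{-2}\log(1/r),\qquad L_n=(3/2)^nL_0,\\
t_0=0,\qquad t_{n+1}=t_n+5(2d+2)\frac{\log L_n}{L_n}.
\end{gather*}
If $\tau=\tau(d)$ is large, then $L_0$ is as large as required, and
\[
t_n\le C\,\frac{\log L_0}{L_0}\le Cr^2\,\frac{\log\tau+3}{\tau}
\le\frac{r^2}2\qquad\text{for all }n.
\]
Since $r^\tau=e^{-L_0r^2}$, the hypothesis of the theorem gives
\eqref{hypothesis} for $(L_0,t_0)$. Conjugacies preserve POC, so
Proposition~\ref{step} can be applied indefinitely. It produces
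functions $a_n$ with $\|a_n\|\le L_n^{-2d-2}$ on $D_{r^2/2}$.

The products $\Phi_n=e^{a_0}\cdots e^{a_n}$ and their inverses converge
uniformly on $D_{r^2/2}$. Call the limits $\phi$ and $\phi^{-1}$. The
real part of $D_{r^2/2}$ is invariant under $f$, and there
$(\Phi_n\circ f)^{-1}\eta\,\Phi_n\to\Id$. Hence $\phi$ solves
\eqref{coboundary}. \qed

\section{Proof of Theorem~\ref{structure}}\label{sec:structure}

\subsection{Rescaling near a periodic torus}

For $p\in\ZZ^d$ and $q\ge1$ define
\[
\eta_{p,q}(\th,J)=\eta^{(q)}\Big(\th,\frac{p+J}{q}\Big).
\]
In the variable $J=qI-p$ the map $f^q$ is $(\th,J)\mapsto(\th+J,J)$. So
$\eta_{p,q}$ is again a cocycle over $f$, and it satisfies POC if $\eta$
does. Its connection at $J=0$ is the connection of $\eta$ at $p/q$.

\begin{lemma}\label{rescale}
Let $\eta$ satisfy POC. Then $J$ is regular for $\eta_{p,q}$ if and only
if $(p+J)/q$ is regular for $\eta$.
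\end{lemma}

\begin{proof}
A solution for $\eta$ gives one for $\eta_{p,q}$. Conversely, suppose
that locally $\eta^{(q)}=\phi\circ f^q\cdot\phi^{-1}$, and put
$\sigma=(\phi\circ f)^{-1}\eta\,\phi$. Then $\sigma^{(q)}=\Id$, so
$\sigma\circ f^q=\sigma^{(q+1)}=\sigma$. Hence $\sigma$ depends only on
$I$, and $\sigma(I)^q=\Id$. If $I$ is rational with a denominator $q'$
prime to $q$, then POC also gives $\sigma(I)^{q'}=\Id$, so
$\sigma(I)=\Id$. Such $I$ are dense.
\end{proof}

Now let $\xi$ be holomorphic and bounded on $\M(0,r)$ and satisfy POC,
and let $B$ be its connection at $0$. Then
$\xi(\th,J)=\Id+\<J,B(\th)\>+O(|J|^2)$. Define $\Pi(\th,J)=Z(1)$, where
\[
\dot Z(s)=\<J,B(\th+sJ)\>\,Z(s),\qquad Z(0)=\Id .
\]
Thus $\Pi$ is the parallel transport along segments. It is a cocycle on
$\TT^d\times\RR^d$, and
\begin{equation}\label{flow}
\Pi(\th,(s+s')J)=\Pi(\th+sJ,s'J)\,\Pi(\th,sJ).
\end{equation}
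The cocycle $\xi_{0,m}$ is the ordered product of the factors
\[
\Id+\frac1m\<J,B(\th+jJ/m)\>+O(m^{-2}),\qquad 0\le j<m .
\]
This is Euler's scheme for the equation above. Consequently
\begin{equation}\label{euler}
\xi_{0,m}\to\Pi\qquad(m\to\infty),
\end{equation}
uniformly for $|\Im\th|\le r/3$, $|\Im J|\le r/3$ and $J$ bounded. In
particular $\Pi$ satisfies POC.

\subsection{Rational actions}

\begin{proposition}\label{flat}
Let $r\le1$. Let $\xi$ be holomorphic on $\M(0,r)$, with $\|\xi\|\le M$,
and satisfy POC. If its connection $B$ at $0$ is flat, then every real
$J$ with $|J|<c$ is regular for $\xi$, where $c=c(d,r,M)>0$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $d,r,M$. By the Cauchy
estimate, $B$ is bounded on the strip $|\Im\th|<r$ of $\CC^d$. By the
Frobenius theorem there is a holomorphic invertible $\psi$ on this strip
with $\partial_j\psi=B_j\psi$ and $\psi(0)=\Id$. Then
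$\Pi(\th,J)=\psi(\th+J)\psi(\th)^{-1}$. POC for $\Pi$ at $J\in\ZZ^d$
says that $\psi$ is periodic. By Gronwall's inequality, $\psi^{\pm1}$
are bounded on the strip.

The conjugate $\tilde\xi(\th,J)=\psi(\th+J)^{-1}\xi(\th,J)\psi(\th)$
equals $\Id+O(|J|^2)$ on $\M(0,r/2)$. Hence
$\tilde\xi_{0,m}=\Id+O(1/m)$ on $\M(0,r/4)$. Fix $m$ so large that
Theorem~\ref{local} applies. By Lemma~\ref{rescale} we can take
$c=r/(32m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(a)]
Let $I=p/q$ and $\xi=\eta_{p,q}$. If $B^I$ is flat, then $I$ is regular
by Proposition~\ref{flat} and Lemma~\ref{rescale}. If $I$ is regular,
there is of course a continuous solution. Finally, let $\phi$ be a
continuous solution near $\TT^d\times\{I\}$, and put
$\psi=\phi(\cdot,I)$. By \eqref{euler},
$\Pi(\th,J)=\psi(\th+J)\psi(\th)^{-1}$. So $\psi$ is analytic and
$\partial_j\psi=B^I_j\psi$. Equality of the mixed derivatives of $\psi$
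is the flatness of $B^I$.
\end{proof}

\subsection{Density of the regular actions}

\begin{proof}[Proof of Theorem~\ref{structure}(b)]
The regular set is open by definition. We prove density by induction on
$d$. For $d=1$ all rational actions are regular, by (a). Let $d\ge2$,
let $p/q\in U$, and let $\Pi$ be the transport associated with
$\xi=\eta_{p,q}$.

Write $\th=(\th_1,\th')$. The map
$(\th',v)\mapsto\Pi((0,\th'),(1,v))$ is a cocycle on
$\TT^{d-1}\times\RR^{d-1}$. It satisfies POC because $\Pi$ does. By
induction it has an analytic solution $\psi(\th',v)$ for $v$ near some
$v_*$. Put
\[
u(\th,v)=\Pi\big((0,\th'-\th_1v),\,\th_1(1,v)\big)\,
\psi(\th'-\th_1v,v).
\]
By \eqref{flow} and the equation for $\psi$, the function $u$ is
$1$-periodic in $\th_1$, and
\[
u(\th+s(1,v),v)=\Pi(\th,s(1,v))\,u(\th,v)\qquad(s\in\RR).
\]
So $\phi(\th,J)=u(\th,J'/J_1)$ solves \eqref{coboundary} for $\Pi$ near
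$J_*=(1,v_*)$.

By \eqref{euler}, $(\phi\circ f)^{-1}\xi_{0,m}\,\phi\to\Id$ uniformly on
some $\M(J_*,r')$. By Theorem~\ref{local}, $J_*$ is regular for
$\xi_{0,m}$ when $m$ is large. By Lemma~\ref{rescale}, the actions
$p/q+J_*/(qm)$ are regular for $\eta$, and they converge to $p/q$.
\end{proof}

\subsection{Arbitrary actions}

Given $I_0\in U$, we choose by Dirichlet's theorem integers
$q_n\to\infty$ and $p_n\in\ZZ^d$ with $q_nI_0-p_n\to0$.

\begin{lemma}\label{onetorus}
Let $\eta$ satisfy POC, and let the actions $p_n/q_n$ be regular. Let
$I_n$ be either $I_0$ or $p_n/q_n$. Suppose that
\[
\eta(\th,I_n)=\psi_n(\th+I_n)\,\psi_n(\th)^{-1},
\]
where the $\psi_n^{\pm1}$ are periodic, holomorphic and uniformly
bounded on a fixed strip. Then $I_0$ is regular.
\end{lemma}

\begin{proof}
The conjugates $\psi_n(\th+I)^{-1}\eta(\th,I)\psi_n(\th)$ are uniformly
bounded on a fixed domain $\M(I_0,r)$, and equal $\Id$ at $I=I_n$. For
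large $n$ they are therefore $\Id+O(1/q_n)$ when $|q_nI-p_n|\le1$. So
their rescalings $\xi_n$ at $p_n/q_n$, which are products of $q_n$ such
factors, are uniformly bounded on a fixed domain $\M(0,r')$.

The action $0$ is regular for $\xi_n$, so the connection there is flat.
By Proposition~\ref{flat}, all real $J$ in a ball around $0$ of radius
independent of $n$ are regular for $\xi_n$. For large $n$ this ball
contains $q_nI_0-p_n$. Now apply Lemma~\ref{rescale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(c)]
The conditions are necessary by \eqref{Bphi}. If they hold, then all
rational actions are regular by (a). Let $\psi_n$ be the restriction of
the normalized solution to $I=p_n/q_n$. By \eqref{Bphi} it solves
$\partial_j\psi_n=B_j^{p_n/q_n}\psi_n$ with $\psi_n(0)=\Id$. So the
$\psi_n^{\pm1}$ extend to a fixed strip with uniform bounds, and
Lemma~\ref{onetorus} shows that $I_0$ is regular.
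\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Overview of the proof of part (a)}

Let $d=1$ and let $\eta$ satisfy POC. By Theorem~\ref{structure}(a),
every rational action is regular. By Lemma~\ref{onetorus}, applied with
$I_n=I_0=\alpha$ and $\psi_n=\psi$, it is enough to prove the following.

\begin{proposition}\label{circle}
For every irrational $\alpha\in U$ there is an analytic invertible
$\psi:\TT\to\G$ with $\psi(\th+\alpha)=\eta(\th,\alpha)\psi(\th)$.
\end{proposition}

Fix $\alpha$, and fix $\rho\le1$ such that $\eta$ is holomorphic and
bounded on $\M(\alpha,2\rho)$. We construct $\psi$ as a Newton
interpolation series with $\psi(j\alpha)=\eta^{(j)}(0,\alpha)$. One
estimate of its coefficients is used twice. It shows first that the
Lyapunov exponent vanishes on a strip, and then that the series
converges.

\subsection{Formal construction of the solution}

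Let $\kappa_n(\zeta)=1$ for even $n$ and $\kappa_n(\zeta)=e(\zeta/2)$
for odd $n$. Put
\[
\omega_n(\zeta,I)=\kappa_n(\zeta)\prod_{l=0}^{n-1}2\sin\pi(\zeta-lI),
\qquad S_j(I)=\prod_{l=1}^{j}2\sin\pi lI .
\]
Then $\omega_n$ is a $1$-periodic trigonometric polynomial in $\zeta$,
with extreme frequencies $-\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
For $I\notin\QQ$ it vanishes at $0,I,\dots,(n-1)I$ and not at $nI$. So
the triangular system
\begin{equation}\label{newton}
\eta^{(j)}(\th,I)=\sum_{n=0}^{j}c_n(\th,I)\,\omega_n(jI,I),
\qquad j=0,1,2,\dots,
\end{equation}
defines $c_n$ for $|\Im\th|<\rho$, $|I-\alpha|<\rho/n$, $I\notin\QQ$.

\begin{lemma}\label{nopoles}
We have
\begin{equation}\label{cn}
c_n(\th,I)=\frac{\kappa_{n+1}(nI)}{\kappa_n(nI)}\sum_{j=0}^n
\frac{(-1)^{n-j}\,\eta^{(j)}(\th,I)}
{\kappa_{n+1}(jI)\,S_j(I)\,S_{n-j}(I)},
\end{equation}
and $c_n$ extends holomorphically to $|\Im\th|<\rho$,
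$|I-\alpha|<\rho/n$.
\end{lemma}

\begin{proof}
For $m<n$ the quotient $\omega_m/\omega_{n+1}$ tends to zero as
$\Im\zeta\to\pm\infty$, so its residues on $\CC/\ZZ$ add up to zero. The
quotient $\omega_n/\omega_{n+1}$ has a single pole, at $nI$. Hence, for
$g=\sum_{m\le n}c_m\omega_m$,
\begin{equation}\label{residues}
c_n=2\pi\,\frac{\kappa_{n+1}(nI)}{\kappa_n(nI)}\sum_{j=0}^n
\operatorname*{Res}_{\zeta=jI}\frac{g(\zeta)}{\omega_{n+1}(\zeta,I)} .
\end{equation}
The poles are simple, so the right side depends only on the values
$g(jI)=\eta^{(j)}(\th,I)$. Evaluating it gives \eqref{cn}.

By \eqref{cn}, the only possible singularities are poles at rational
actions $I_*$. Such an action is regular. For real $\th$ and complex $I$
near $I_*$, we may therefore use
$g(\zeta)=\phi(\th+\zeta,I)\phi(\th,I)^{-1}$ in \eqref{residues}, where
$\phi$ is a local solution. The sum of the residues is then an integral
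over the boundary of a fixed thin strip around $\RR/\ZZ$, and this
integral is holomorphic in $I$ near $I_*$. So the polar part of $c_n$ at
$I_*$ vanishes for real $\th$. Being holomorphic in $\th$, it vanishes
identically.
\end{proof}

\subsection{Estimates on the coefficients}

For $|y|<2\rho$ let
\[
\la_m(y)=\frac1m\sup_{\Im\th=y}\log^+\|\eta^{(m)}(\th,\alpha)\|,
\qquad\la(y)=\lim_{m\to\infty}\la_m(y).
\]
The limit exists by subadditivity. The $\la_m$ are convex by the three
lines theorem. So $\la$ is convex and nonnegative, and the convergence
is locally uniform. This convexity is familiar from Avila's global
theory \cite{Avila15}. We also put
\[
\mu(y)=\limsup_{n\to\infty}\frac1n
\sup_{\Im\th=y}\log\|c_n(\th,\alpha)\| .
\]

\begin{lemma}\label{keyestimate}
If $\dt>0$ and $|y|+\dt<\rho$, then
\[
\mu(y)\le\frac1{2\pi}\int_0^{2\pi}\Psi_y(\dt\sin\varphi)\,d\varphi,
\]
where
\[
\Psi_y(t)=\max_{0\le u\le1}\Big\{\int_0^u\la(y+vt)\,dv
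-\frac\pi2|t|\big(u^2+(1-u)^2\big)\Big\}.
\]
\end{lemma}

\begin{proof}
We estimate \eqref{cn} for $\Im\th=y$ and $I=\alpha+s/n$, where
$|s|=\dt$ and $t=\Im s\ne0$. The factors $\kappa$ and their inverses are
bounded.

\emph{The numerators.} Uniformly in $\th$, $s$ and $0\le j\le n$,
\begin{equation}\label{growth}
\log\|\eta^{(j)}(\th,I)\|\le n\int_0^{j/n}\la(y+vt)\,dv+o(n).
\end{equation}
To see this, fix $m$ and cut the product into blocks of length $m$,
leaving fewer than $m$ factors. The block starting at the index $l$ is
$\eta^{(m)}(\th+lI,I)$. Since $I\to\alpha$, the logarithm of its norm is
at most $m\la_m(y+lt/n)+o(1)$. Summing over the blocks gives
\eqref{growth} with $\la_m$ in place of $\la$. Then let $m\to\infty$.

\emph{The denominators.} Let $z=e(\pm I)$, with the sign chosen so that
$|z|=e^{-2\pi|t|/n}$. Then
\begin{equation}\label{sines}
\log|S_j(I)|=\frac{\pi|t|\,j(j+1)}{2n}+\Sigma_j,\qquad
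\Sigma_j=\sum_{l=1}^j\log|1-z^l| .
\end{equation}
For $l\le n$ we have $|1-z^l|\ge1-|z|^l\ge|t|l/(2n)$. Using
$n!\ge(n/e)^n$, we get
\begin{equation}\label{crude}
\Sigma_j\ge-n\big(1+\log(2/|t|)\big),\qquad 0\le j\le n .
\end{equation}
On the other hand, expanding the logarithms gives
\[
\Sigma_j=-\Re\sum_{k=1}^\infty\frac{z^k(1-z^{kj})}{k(1-z^k)} .
\]
The modulus of the $k$-th term is at most $n/(\pi|t|k^2)$. For fixed $k$
it is also bounded as $n\to\infty$, uniformly in $j$, because
$z^k\to e(\pm k\alpha)\ne1$. Therefore, for each fixed nonreal $s$,
\begin{equation}\label{fine}
\max_{0\le j\le n}|\Sigma_j|=o(n).
\end{equation}

\emph{Conclusion.} Let
$h_n(s)=\frac1n\sup_{\Im\th=y}\log\|c_n(\th,\alpha+s/n)\|$. By
\eqref{growth}, \eqref{sines} and \eqref{fine}, we have
$\limsup h_n(s)\le\Psi_y(t)$. By \eqref{crude},
$h_n(s)\le\mathrm{const}+2\log(1/|t|)$, and this bound is integrable on
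the circle $|s|=\dt$. By Lemma~\ref{nopoles}, the function
$\log\|c_n(\th,\alpha+s/n)\|$ is subharmonic in $|s|<\rho$. So $h_n(0)$
is at most the mean of $h_n$ over the circle, and Fatou's lemma finishes
the proof.
\end{proof}

\subsection{Convergence of the series}

\begin{proof}[Proof of Proposition~\ref{circle}]
The function $\log|2\sin\pi x|$ has mean zero and is a decreasing limit
of continuous functions. By unique ergodicity of the rotation,
$\sup_{\zeta\in\RR}|\omega_n(\zeta,\alpha)|\le e^{o(n)}$. In view of the
frequencies of $\omega_n$, this implies
\begin{equation}\label{omega}
|\omega_n(\zeta,\alpha)|\le e^{\pi(n+1)|\Im\zeta|+o(n)} .
\end{equation}
Together with \eqref{newton} we obtain
\begin{equation}\label{lamu}
\la(y)\le\max(\mu(y),0),\qquad|y|<\rho .
\end{equation}

Suppose that $\la$ is differentiable at some $y\in(-\rho,\rho)$ and that
$\la(y)>0$. For small $t$ the expression maximized in $\Psi_y(t)$ is
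increasing in $u$. Hence
\[
\Psi_y(t)=\la(y)+\tfrac12\la'(y)\,t-\tfrac\pi2|t|+o(t).
\]
Lemma~\ref{keyestimate} gives $\mu(y)\le\la(y)-\dt+o(\dt)$, which
contradicts \eqref{lamu} for small $\dt$. A convex function is
continuous and is differentiable on a dense set. So $\la=0$ on
$(-\rho,\rho)$.

It follows that $\Psi_0(t)=-\pi|t|/4$ for $|t|<\rho$. A second
application of Lemma~\ref{keyestimate}, with $\dt\to\rho$, gives
$\mu(0)\le-\rho/2$. By \eqref{omega}, the series
\[
\psi(\zeta)=\sum_{n=0}^\infty c_n(0,\alpha)\,\omega_n(\zeta,\alpha)
\]
defines a periodic holomorphic function on $|\Im\zeta|<\rho/(2\pi)$.

By \eqref{newton}, $\psi(j\alpha)=\eta^{(j)}(0,\alpha)$ for all $j\ge0$.
So $\psi(\zeta+\alpha)=\eta(\zeta,\alpha)\psi(\zeta)$ on a dense subset
of $\TT$, and hence on $\TT$. The set where $\psi$ is invertible is
open, contains $0$, and is invariant under the rotation. So it is all of
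$\TT$.
\end{proof}

This proves Theorem~\ref{main}(a).

\subsection{Proof of part (b)}\label{sec:example}

Put
\[
z=\th_1+i\th_2\in\CC/(\ZZ+i\ZZ),\qquad w=I_1+iI_2 .
\]
The cocycle will not depend on the remaining variables. Let $\wp$ be the
Weierstrass function of the lattice $\ZZ+i\ZZ$. Let $P(z)$ be the
orthogonal projection of $\CC^2$ onto the line $[1:\wp(z)]$, and let
$P^\perp=\Id-P$. Near any point, including the pole of $\wp$, this line
is spanned by a nonvanishing holomorphic vector $v(z)$. So
$P=vv^*/|v|^2$ is real-analytic on the torus. For $w\ne0$ define
\begin{align*}
\phi(z,w)&=\frac{w}{|w|}\,P(z)+\frac{\bar w}{|w|}\,P^\perp(z)\in SU(2),\\
\eta(z,w)&=\phi(z+w,w)\,\phi(z,w)^{-1}.
\end{align*}
Explicitly,
\begin{equation}\label{example}
\begin{split}
\eta(z,w)={}&P(z+w)P(z)+P^\perp(z+w)P^\perp(z)\\
&+\frac{\bar w}{w}\,P^\perp(z+w)P(z)
+\frac{w}{\bar w}\,P(z+w)P^\perp(z).
\end{split}
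\end{equation}

\emph{The cocycle is analytic across $w=0$.} Since
$P^\perp(z+w)v(z+w)=0$, for small $w$ we have
$P^\perp(z+w)P(z)=wR(z,w)$, where
\[
R(z,w)=-P^\perp(z+w)\,\frac{v(z+w)-v(z)}{w}\,\frac{v(z)^*}{|v(z)|^2}.
\]
As $v$ is holomorphic, the difference quotient is holomorphic in
$(z,w)$, so $R$ is real-analytic. Exchanging the two points and taking
adjoints, we get $P(z+w)P^\perp(z)=-\bar wR(z+w,-w)^*$. The second line
of \eqref{example} is therefore
\[
\bar w\,R(z,w)-w\,R(z+w,-w)^* .
\]
So $\eta$ extends to a real-analytic map $\TT^d\times\RR^d\to SU(2)$,
with $\eta(z,0)=\Id$.

\emph{It satisfies POC.} On periodic orbits with $w\ne0$ the product
telescopes. On those with $w=0$ every factor is $\Id$.

\emph{There is no continuous solution.} Suppose there is one near
$\TT^d\times\{0\}$, and normalize it. By uniqueness it equals
$\phi(z,w)\phi(0,w)^{-1}$ for $w\ne0$. For real $w$ this is $\Id$. For
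purely imaginary $w$ it is
\[
(2P(z)-\Id)(2P(0)-\Id),
\]
which does not depend on $w$ and differs from $\Id$ whenever
$P(z)\ne P(0)$. So the solution has no limit as $w\to0$, a
contradiction. \qed

\section{Proof of Theorem~\ref{families}}\label{sec:families}

\subsection{Estimates from rational points}

\begin{lemma}\label{sampling}
Let $I_0\in\RR^d$ and $A,r>0$. Let $g_n$, $n\ge1$, be holomorphic maps
from the complex ball $|I-I_0|<r$ to a Banach space. Suppose that
$\|g_n\|\le e^{An}$, and that
\[
\|g_n(p/q)\|\le e^{Aq}
\]
for all $n$ and all rational points $p/q$ of the ball. Then for every
$\ga>0$ there is a complex neighborhood of $I_0$ on which
$\|g_n\|\le e^{2\ga n}$ for all large $n$.
\end{lemma}

\begin{proof}
Put
\[
G_n(I)=g_n(I)\exp\big(-16Ar^{-2}n\<I-I_0,I-I_0\>\big).
\]
Then $\|G_n\|\le e^{17An}$, and $\|G_n\|\le1$ at the real points with
$|I-I_0|\ge r/4$. Let $M_n$ be the larger of $1$ and the supremum of
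$\|G_n\|$ over the real ball. Apply the two constants theorem on the
half-disc
\[
\{\Re I+\zeta\Im I/|\Im I|:\ |\zeta|<r/2,\ \Im\zeta>0\}.
\]
It gives, for some $A'=A'(A,r)$,
\begin{equation}\label{twoconstants}
\|G_n(I)\|\le M_ne^{A'n|\Im I|}\quad\text{if }
|\Re I-I_0|\le r/2,\ |\Im I|\le r/4 .
\end{equation}
So it suffices to show that $M_n\le e^{\ga n}$ for large $n$.

Suppose that this fails along a subsequence. Then $M_n=\|G_n(I_n)\|$ for
some real $I_n$ with $|I_n-I_0|\le r/4$. Choose functionals $\ell_n$ of
norm one such that
\[
F_n(s)=M_n^{-1}\ell_n\big(G_n(I_n+s/n)\big)
\]
satisfies $F_n(0)=1$. By \eqref{twoconstants},
$|F_n(s)|\le e^{A'|\Im s|}$ for $|s|\le nr/4$. Along a further
subsequence, $F_n$ converges locally uniformly to an entire function $F$
with $F(0)=1$.

We may also assume that the lattices
\[
\Gamma_n=\{(q/n,\ p-qI_n):\ q\in\ZZ,\ p\in\ZZ^d\}\subset\RR\times\RR^d
\]
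converge to a closed subgroup $\Gamma$ in the Chabauty topology. This
means that each point of $\Gamma$ is the limit of a sequence
$x_n\in\Gamma_n$, and that all accumulation points of such sequences lie
in $\Gamma$. The group $\Gamma$ contains $\{0\}\times\ZZ^d$ and projects
onto the first factor $\RR$. A closed subgroup of $\RR^{1+d}$ is the sum
of a vector subspace and a countable group. So $\Gamma$ contains a line
$\RR\,(1,s_0)$.

Let $v\in\ZZ^d$ and $0<t<\ga/A$. Since $(t,ts_0+v)\in\Gamma$, there are
$q_n$ and $p_n$ with $q_n/n\to t$ and $p_n-q_nI_n\to ts_0+v$. Then
\[
s_n=n(p_n/q_n-I_n)\to s_0+v/t,\qquad
|F_n(s_n)|\le e^{Aq_n-\ga n}\to0 .
\]
So $F(s_0+v/t)=0$ for all such $t$, and $F$ vanishes on the whole line
$s_0+\RR v$. The union of these lines is dense in $\RR^d$. Hence $F=0$
on $\RR^d$, a contradiction.
\end{proof}

\subsection{Continuation in the parameter}

Let $I_0$ be regular for $\eta_{\eps_0}$. Let $\E'$ be the set of
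$\eps_1\in\E$ such that there is a normalized solution which is jointly
holomorphic near $\{\eps_1\}\times\TT^d\times\{I_0\}$. We have to show
that $\E'=\E$.

First, $\eps_0\in\E'$. After a conjugacy we may assume that
$\eta_{\eps_0}=\Id$. Regard the family as a single cocycle with values
in the Banach algebra of bounded holomorphic $\G$-valued functions on a
disc around $\eps_0$. If the disc is small, Theorem~\ref{local} applies.

Since $\E$ is connected, it remains to prove the following: if a closed
disc lies in $\E$ and its center lies in $\E'$, then its interior lies
in $\E'$. We may assume that it is the unit disc. For small $\eps$
expand
\begin{equation}\label{series}
\big(\partial_{\th_j}\phi_\eps\cdot\phi_\eps^{-1}\big)_{j=1}^d
=\sum_{n=0}^\infty\eps^ng_n(\th,I).
\end{equation}
For suitable $r$ and $A$, the Cauchy estimate on a small circle gives
$\|g_n\|\le e^{An}$ on $\M(I_0,r)$ for $n\ge1$.

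At $I=p/q$, the left side of \eqref{series} equals
$q^{-1}\partial_I\eta_\eps^{(q)}$, by \eqref{Bphi}. This function is
holomorphic for $|\eps|\le1$ and $|\Im\th|<r$, if $r$ is small. By the
Leibniz rule it is bounded there by $e^{Aq}$, if $A$ is large. The
Cauchy estimate on the unit circle gives $\|g_n(\th,p/q)\|\le e^{Aq}$
for all $n$.

Apply Lemma~\ref{sampling} in the space of bounded holomorphic functions
of $\th$ on $|\Im\th|<r$. For every $\ga>0$, the series \eqref{series}
converges to a holomorphic function $B_\eps(\th,I)$ for
$|\eps|<e^{-2\ga}$, $|\Im\th|<r$, and $I$ in a complex ball around
$I_0$. Define $\phi_\eps(\th,I)=Z(1)$, where
\[
\dot Z(s)=\<\th,B_\eps(s\th,I)\>\,Z(s),\qquad Z(0)=\Id .
\]
This function is holomorphic and invertible, and it agrees with the
normalized solution for small $\eps$. By the identity theorem it is
periodic in $\th$ and solves \eqref{coboundary} for all
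$|\eps|<e^{-2\ga}$. As $\ga$ is arbitrary, the open unit disc lies in
$\E'$. \qed

\section{Adapting the proofs to Lie groups}\label{sec:Lie}

Theorems~\ref{main}(a), \ref{local} and~\ref{families} also hold for
cocycles with values in a complex Banach Lie group $G$, with Lie algebra
$\mathfrak g$. We list the changes. The first follows
\cite[Section 4]{LS}.

In Theorem~\ref{local} we assume that $\eta=\exp\beta$ with
$\|\beta\|\le r^\tau$, and the constants may depend on $G$. Products
occur only in Lemma~\ref{resonant}, in the last estimate of
Proposition~\ref{step}, and in the definition of $\Phi_n$. In each case
the logarithms $x_i$ of the factors have small total norm, and the
expansion of the product is replaced by the Campbell--Hausdorff estimate
\[
\Big\|\log(\exp x_1\cdots\exp x_n)-\sum_ix_i\Big\|
\le C\Big(\sum_i\|x_i\|\Big)^2 .
\]

Only the Campbell--Hausdorff product is used in this argument. So it
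also applies to the Lie algebra of bounded holomorphic
$\mathfrak g$-valued functions of $\eps$, which gives the first step in
the proof of Theorem~\ref{families}. In the second step the connection
takes values in $\mathfrak g$. The derivative of $\eta_\eps^{(q)}$ is a
sum of $q$ terms, each obtained by applying at most $q$ operators
$\Ad\eta_\eps$ to a vector of norm $O(q)$. So the bound $e^{Aq}$
persists.

Now let $d=1$, let $U$ be an interval, and let $\eta$ satisfy POC.
Lemma~\ref{rescale}, and Proposition~\ref{flat} without the uniformity
of $c$, use only Euler's scheme, the group law and Theorem~\ref{local}.
So every rational action is regular. Theorem~\ref{main}(a), applied to
the operators $\Ad\eta$ on $\mathfrak g$, gives a normalized solution
$\Phi$ on $\M$. Put
\[
\ga_\th=(\Phi\circ f)^{-1}(\partial_\th\eta\cdot\eta^{-1}),\qquad
\ga_I=(\Phi\circ f)^{-1}(\partial_I\eta\cdot\eta^{-1}).
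\]
Near a rational action there is a normalized $G$-valued solution $\phi$,
and $\Phi=\Ad\phi$ there. Differentiating \eqref{coboundary} in $\th$
and in $I$ shows that $b=\phi^{-1}\partial_\th\phi$ satisfies
\begin{equation}\label{lie}
b\circ f-b=\ga_\th,\qquad\int_\TT b\,d\th=\int_\TT\ga_I\,d\th .
\end{equation}
In particular the sums of $\ga_\th$ over periodic orbits vanish. Apply
Theorem~\ref{main}(a) to $1+\ga_\th$ in the algebra
$\CC\oplus\mathfrak g$, with zero product on $\mathfrak g$. It shows
that \eqref{lie} has an analytic solution $b$ on all of $\M$, and the
second equation makes it unique. The solution of
$\partial_\th\phi=\phi\,b$, $\phi(0,I)=\Id$, is analytic on
$\RR\times U$ and agrees with the local solutions. By the identity
theorem it is periodic and solves \eqref{coboundary} on $\M$.

\end{document}
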